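\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\title[The limit of multiplicity tests]{Simple zeros in the unitary model:\\ the exact limit of local multiplicity tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conrey, Ghosh and Gonek showed that a mollifier of length $T^\theta$, $\theta<\frac12$, detects a proportion $1-(1+\theta)^{-3}$ of simple zeros of $\zeta(s)$. Xu has recently passed the resulting bound $19/27$ with pointwise tests that use higher moments. We determine exactly how far such tests can go in the random matrix model. Among all pointwise tests of bandwidth $B$, with moments of any order allowed, the optimum is $1-(1+B)^{-3}$, and the Conrey--Ghosh--Gonek mollifier attains it. At bandwidth one, which contains Xu's tests, the ceiling is $7/8$. For arguments that are not pointwise the ceiling is below $1$ at every bandwidth, and equals $1-(1+o(1))B^{-3}$ as $B\to\infty$. The first proof also shows that the classical non-vanishing proportions $\frac13$, $\frac12$ and $\frac78$ for central values are optimal at their bandwidths. We obtain no new unconditional proportion for $\zeta(s)$ itself. We do show that $7/8$ would follow from one further moment, with a mollifier shorter than $T^{1/2}$.
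\end{abstract}

\maketitle

\section{Introduction}

Write $N(T)$ for the number of zeros $\rho=\frac12+i\gamma$ of $\zeta(s)$ with $0<\gamma\le T$, and $N_s(T)$ for the number of simple ones. After the proof of the Riemann Hypothesis (RH) described in~\cite{Ban26}, a basic remaining problem is to show that $N_s(T)\sim N(T)$. Every known lower bound for $N_s/N$ is deduced from mean values of limited length. This paper asks how much such mean values can prove.

\subsection{Lower bounds and their limits}
\emph{Lower bounds.} Montgomery~\cite{Mon73} obtained the proportion $\frac23$ from pair correlation, assuming RH. Alp\"oge and Furman~\cite{AF26} obtained it without RH; see also~\cite{Lam26}. Conrey, Ghosh and Gonek~\cite{CGG98} used that $\zeta'(\rho)M(\rho)$ vanishes at a multiple zero, where $M$ is a mollifier of length $T^\theta$. This gives $1-(1+\theta)^{-3}$, and Bui and Heath-Brown~\cite{BHB13} established the range $\theta<\frac12$ on RH alone. Xu~\cite{Xu26} raised the resulting $19/27$ to $0.71274$. His inequality holds at each zero, and combines $\zeta'M$, a long sum over primes, and products of short Dirichlet polynomials.

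\emph{Limits.} Xu proves that his second-order certificates stop below $0.70737$, and he passes that ceiling with fourth moments. One may hope that moments of higher and higher order continue the improvement towards $1$. Existing optimality theorems, such as~\cite{Rad12,CM25}, compare mollifiers with other mollifiers, and do not address this. The constructions of Tao~\cite{Tao19} and of Lagarias and Rodgers~\cite{LR20,LR21} do control correlations of every order, but their points are all simple.

\subsection{The model}
To speak of moments of all orders we use the random matrix model, which predicts their values (see~\cite{CS07}). Let $\T$ be the unit circle, $m$ its Haar probability measure, and $\Delta$ the Vandermonde determinant. The eigenvalues $z_1,\dots,z_N$ of a random element of $U(N)$ have density $|\Delta|^2/N!$; we write $\E$ for the expectation. Averaging over zeros corresponds to marking one eigenvalue and rotating it to $1$. The other eigenvalues $w_1,\dots,w_{N-1}$ then have density
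\begin{equation}\label{eq:palm}
 \frac1{N!}\,|\Delta(w)|^2\prod_j|1-w_j|^2 ,
\end{equation}
and we write $\E_1$ for this expectation. Put
\[
 Z=\prod_j(1-w_j),\qquad \sum_{l\ge0}H_lu^l=\frac1{(1-u)\prod_j(1-uw_j)} .
\]
In the usual dictionary $N$ stands for $\log T$, $Z$ for $\zeta'(\rho)$, and $\sum_l f(l/N)H_l$ for the mollifier with taper $f$. A polynomial of length $T^\theta$ built from primes corresponds to a symmetric polynomial of total degree at most $\theta N$.

Let $\cT_K$ be the space of Laurent polynomials in which every variable has exponents in $[-K,K]$. We call $K/N$ the \emph{bandwidth}. A \emph{local test} is a real-valued $G\in\cT_K$ on $\T^{N-1}$ such that
\[
 G\ge0\ \text{ everywhere},\qquad G\ge1\ \text{ if some }w_j=1 .
\]
Its mean over the points of any configuration bounds the proportion of multiple points. There is no restriction on the order of the moments that make up $\E_1G$.

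The test $|1-\zeta'M|^2$ has bandwidth $\theta$. The certificates for simple zeros in~\cite[Sections 4 and 6]{Xu26} are Hermitian forms in functions which, in the model, have degree at most $N$ in each variable. So they have bandwidth at most $1$.

\subsection{Results}
Put $p(N,K)=(N^3-N)/\bigl((N+K)^3-(N+K)\bigr)$. For integers $a,b\ge0$ with $a+b=K$ put
\[
 M_{a,b}=\frac6{(N+K)^3-(N+K)}\sum_{0\le l<b}(N+a+l)(b-l)H_l .
\]

\begin{mainthm}\label{thm:local}
Let $N\ge2$ and $K\ge0$. The minimum of $\E_1G$ over all local tests $G\in\cT_K$ is $p(N,K)$. More precisely:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $a+b=K$, then $G=\bigl|1-ZM_{a,b}-\overline{ZM_{b,a}}\bigr|^2$ is a local test in $\cT_K$, and $\E_1G=p(N,K)$;
\item there is a probability measure on $\T^{N-1}$ that agrees with $\E_1$ on all of $\cT_K$, under which the marked point is double with probability $p(N,K)$.
\end{enumerate}
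\end{mainthm}

If $K/N\to B$, then $p(N,K)\to(1+B)^{-3}$. For $a=0$ and $B=\frac12$ the taper of $NM_{0,K}$ tends to $\frac89(1-u-2u^2)$, which is the taper of~\cite{CGG98,BHB13}. So $19/27$ is the best that any local test of bandwidth $\frac12$ can give. At bandwidth $1$ the ceiling is $7/8$.

Some arguments are not local. Examples are packing inequalities, rank inequalities, and the use of positivity of the form factor outside its known range~\cite{CGdL20}. To cover these, call a probability measure on $\T^N$ a \emph{$K$-mimic} if it agrees with $\E$ on $\cT_K$. Let $\beta(N,K)$ be the supremum, over all $K$-mimics, of the expected proportion of points that are not simple. No deduction from the moments in $\cT_K$ can give more than $1-\beta(N,K)$.

\begin{mainthm}\label{thm:global}
For every $B>0$ we have $\liminf_{N\to\infty}\beta(N,\lfloor BN\rfloor)>0$. For $B\ge9$,
\[
 \frac{1-2B^{-1/2}-B^{-1}}{(B+2)^2(B+2+12\sqrt B)}\le\liminf_{N\to\infty}\beta(N,\lfloor BN\rfloor)\le\limsup_{N\to\infty}\beta(N,\lfloor BN\rfloor)\le\frac1{B^3}.
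\]
In particular both limits are $(1+O(B^{-1/2}))B^{-3}$.
\end{mainthm}

Thus the rate $B^{-3}$ given by the two classical methods is optimal, including its constant. A product of $k$ values of the characteristic polynomial, its derivatives and their conjugates lies in $\cT_k$. So the mimics of Theorem~\ref{thm:global} also have the predicted shifted moments of every fixed integer order.

For vanishing at the central point there is no marked eigenvalue, and the exact answer applies to all arguments. Consider $U(n)$, $SO(2n)$, $USp(2n)$ and $SO(2n+1)$. In the last three groups let $x_j=\cos\phi_j$, where $\pm\phi_1,\dots,\pm\phi_n$ are the nontrivial eigenangles, and let $\cT_K$ denote the polynomials of degree at most $2K$ in each $x_j$. For $U(n)$ let the $x_j$ be the eigenvalues. In each case $\cT_K$ contains the mollified second moments with a mollifier of degree less than $K$.

\begin{mainthm}\label{thm:central}
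Among all probability measures that agree with Haar measure on $\cT_K$, the largest probability that some $x_j$ equals $1$ is $c_n/c_{n+K}$, with $c_d$ as in the table below. The upper bound is given by the first two mollified moments.
\end{mainthm}

In the table, $K$ is asymptotic to $\theta$ times the size of the matrix, which corresponds to a mollifier of length $(\text{conductor})^\theta$. The last column lists proportions proved for families of $L$-functions, or of their derivatives in the odd case.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Group & $c_d$ & $\lim\,(1-c_n/c_{n+K})$ & Value at $\theta=\frac12$\\
\midrule
$U(n)$ & $d$ & $1-(1+\theta)^{-1}$ & $1/3$\quad\cite{IS99}\\
$SO(2n)$ & $2d-1$ & $1-(1+2\theta)^{-1}$ & $1/2$\quad\cite{IS00}\\
$USp(2n)$ & $d(d+1)(2d+1)/6$ & $1-(1+2\theta)^{-3}$ & $7/8$\quad\cite{Sou00}\\
$SO(2n+1)$ & $d(4d^2-1)/3$ & $1-(1+2\theta)^{-3}$ & $7/8$\quad\cite{KMV00}\\
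\bottomrule
\end{tabular}
\end{center}

Theorems~\ref{thm:local}--\ref{thm:central} are statements about the model. They restrict arithmetic arguments whose moments have the predicted values and whose inequalities remain valid for matrices. They do not improve Xu's bound.

The case $a=b$ of Theorem~\ref{thm:local} does point to a way of reaching the ceiling for $\zeta(s)$ with a short mollifier. For $0<\theta<\frac12$ and $L=\log(T/2\pi)$ put
\[
 f_\theta(u)=\frac{6(1+\theta+u)(\theta-u)}{(1+2\theta)^3},\qquad
 F_\theta(\rho)=\frac{\zeta'(\rho)}L\sum_{h\le e^{\theta L}}\frac{\mu(h)f_\theta(\log h/L)}{h^{\rho}},
\]
\[
 \sigma=\liminf_{\theta\uparrow1/2}\ \limsup_{T\to\infty}\ \frac1{N(T)}\re\sum_{0<\gamma\le T}F_\theta(\rho)^2 .
\]

\begin{mainprop}\label{prop:zeta}
On RH, $\liminf_{T\to\infty}N_s(T)/N(T)\ge392/(279+1024\,\sigma)$.
\end{mainprop}

The triangle inequality gives $\sigma\le279/1024$. A saving of $3\%$ on this would pass Xu's bound, and a saving of $13\%$ would give $\frac34$. The value that matches Theorem~\ref{thm:local} is $\sigma=169/1024$, which gives $\frac78$. We have not been able to prove either saving.

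\subsection{The idea}
Take a polynomial $f$ with $f(1)=1$. Interpolate it at the unmarked eigenvalues, and evaluate the interpolant at the marked one. If the marked eigenvalue is multiple, it is one of the nodes, and the result is $1$. In general the interpolation error is $Z$ times a divided difference of $f$, and this divided difference is a mollifier. The best $f$ is a reproducing kernel $\kappa$, suitably normalised.

The zeros of the same $\kappa$, together with the point $1$, are the nodes of a quadrature rule. We put the eigenvalues on these nodes, and no moment in $\cT_K$ changes. If no unmarked eigenvalue is at $1$, then all of them are zeros of $\kappa$, and the interpolant vanishes. So the test equals the indicator of multiplicity, and cannot be improved.

For Theorem~\ref{thm:global} double points are needed throughout the circle. We place the points one at a time. Each new point uses a quadrature rule with atoms at the isolated earlier points. The large sieve shows that these atoms can all have nearly the largest possible mass at once.

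\subsection{A proof sketch: two eigenvalues}
Let $N=K=2$. Then $\E_1w=-\frac12$ and $\E_1w^2=0$. The local test $G=|3+4w+3w^2|^2/100$ has mean $\frac1{10}$. Conversely, put mass $\frac1{10}$ at $w=1$, and mass $\frac9{20}$ at each of the two points with $\re w=-\frac23$. The means of $w$ and $w^2$ are $\frac1{10}-\frac35=-\frac12$ and $\frac1{10}-\frac1{10}=0$. So $\frac1{10}=p(2,2)$ is optimal.

\subsection{What is new, and what we use}
For one particle the extremal problem is the classical one of Chebyshev, Markov and Stieltjes. Preserving correlations by a quadrature rule, with equally spaced nodes, is the idea of~\cite{Tao19,LR20,LR21}, and the word ``mimic'' is from~\cite{LR21}. Two-piece mollifiers of the shape in Theorem~\ref{thm:local}(a) were used for central values by Michel and VanderKam~\cite{MV00}. Proposition~\ref{prop:zeta} transfers their device to $\zeta'(\rho)$. The upper bound in Theorem~\ref{thm:global} is Montgomery's argument.

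Two things are new. The first is the exact match between the mollifier and a quadrature ensemble. The second is the sequential construction of mimics with asymptotically the largest possible number of double points.

\subsection{Organisation}
Section~\ref{sec:notation} lists the classical facts we need. Section~\ref{sec:local} proves Theorems~\ref{thm:local} and~\ref{thm:central}, Section~\ref{sec:global} proves Theorem~\ref{thm:global}, and Section~\ref{sec:zeta} proves Proposition~\ref{prop:zeta}. Section~\ref{sec:remarks} treats $L$-functions of higher degree and states some open problems.

\section{Notation and the results we use}\label{sec:notation}

\subsection{Ensembles and kernels}
Let $X$ be $\T$ or $[-1,1]$, and let $\omega$ be a finite positive measure on $X$ with infinite support. Norms and inner products are taken in $L^2(\omega)$. The \emph{$n$-point ensemble} of $\omega$ is the probability measure proportional to $|\Delta|^2\omega^{\otimes n}$, and $\E_\omega$ is its expectation. For both choices of $X$, the space $\cT_K$ is spanned by the products $f\bar g$ of polynomials of degree at most $K$ in each variable.

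Let $V_d$ be the space of polynomials in one variable of degree less than $d$. Define $\kappa_d\in V_d$ by
\[
 \langle q,\kappa_d\rangle=q(1)\quad(q\in V_d),\qquad\text{and put}\qquad c_d=\kappa_d(1)=\|\kappa_d\|^2 .
\]
Then $c_d=\sum_{k<d}|\varphi_k(1)|^2$, where the $\varphi_k$ are the orthonormal polynomials. We use Andr\'eief's identity
\begin{equation}\label{eq:andreief}
 \int_{X^n}\bigl|\det(f_k(x_j))\bigr|^2\,d\omega^{\otimes n}=n!\,\det\bigl(\langle f_k,f_l\rangle\bigr).
\end{equation}
The density~\eqref{eq:palm} is the $(N-1)$-point ensemble of $|1-w|^2dm$.

\begin{lemma}\label{lem:kernel}
For $\omega=|1-w|^2dm$,
\[
 \kappa_d(w)=\frac12\sum_{k=0}^{d-1}(k+1)(d-k)w^k,\qquad c_d=\sum_{k=0}^d\Bigl(k-\frac d2\Bigr)^2=\frac{d(d+1)(d+2)}{12}.
\]
\end{lemma}

\begin{proof}
The stated polynomial satisfies $(1-w)\kappa_d=\sum_{k=0}^d(\frac d2-k)w^k$. Let $q\in V_d$ and $g=(1-w)q=\sum g_kw^k$. Since $g(1)=0$, Parseval's identity gives
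\[
 \langle q,\kappa_d\rangle=\sum_k\Bigl(\frac d2-k\Bigr)g_k=-g'(1)=q(1).
\]
Taking $q=\kappa_d$ gives $c_d$.
\end{proof}

\subsection{Correlation functions}
The joint density of $r$ of the eigenvalues of $U(N)$ is $\frac{(N-r)!}{N!}\rho_r$, where $\rho_r=\det\bigl(\sum_{k=0}^{N-1}(z_a\bar z_b)^k\bigr)_{a,b\le r}$. This is a Gram determinant with diagonal entries $N$, so
\begin{equation}\label{eq:rho3}
 \rho_3(z_1,z_2,z_3)\le N\rho_2(z_1,z_2).
\end{equation}
By Lagrange's identity, $\rho_2(1,y)=\sum_{0\le a<b<N}|y^a-y^b|^2$. Hence
\begin{equation}\label{eq:rho2}
 \frac{\rho_2(1,y)}{|1-y|^2}\le\sum_{a<b}(b-a)^2=\frac{N(N^3-N)}{12},
\end{equation}
with equality in the limit $y\to1$.

\subsection{The trigonometric moment problem}
Let $\mathcal L$ be a linear functional on the trigonometric polynomials of degree at most $r$. If $\mathcal L(|q|^2)\ge0$ for all polynomials $q$ of degree at most $r$, then $\mathcal L$ is integration against a positive measure on $\T$ (Carath\'eodory--Toeplitz).

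If the inequality is strict for $q\ne0$, one may take the Bernstein--Szeg\H o measure $|\varphi_r|^{-2}dm$. Here $\varphi_r$ is the orthonormal polynomial of degree $r$ for $\mathcal L$. It has no zeros on $\T$, and it depends continuously on $\mathcal L$. See~\cite[Sections 1.3 and 1.7]{Sim05}.

\subsection{The large sieve}
We measure distance on $\T$ by Haar measure. Let $z_1,\dots,z_r\in\T$ be at distance at least $\delta$ from each other, and put $S(k)=\sum_ib_iz_i^k$. The Hilbert inequality of Montgomery and Vaughan~\cite{MV74} gives, for every finite interval $J$ of integers,
\begin{equation}\label{eq:MV}
 \Bigl|\sum_{k\in J}|S(k)|^2-|J|\sum_i|b_i|^2\Bigr|\le\delta^{-1}\sum_i|b_i|^2 .
\end{equation}
We also use Selberg's majorant~\cite[Chapter 1]{Mon94}. For $0<\delta<\frac12$ there is a trigonometric polynomial $\Phi\ge0$ of degree at most $K$, with $\Phi\ge1$ within distance $\delta$ of $1$, such that
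\begin{equation}\label{eq:selberg}
 \int\Phi\,dm=2\delta+\frac1{K+1}.
\end{equation}

\section{The optimal local test}\label{sec:local}

In this section $n\ge1$, $K\ge0$ and $d=n+K$.

\subsection{Mollifiers as interpolation errors}
For a function $f$ on $X$ and distinct $x_1,\dots,x_n\in X$, let $\Psi[f](x)$ be the value at $1$ of the element of $V_n$ that agrees with $f$ at every $x_j$. Put $Z=\prod_j(1-x_j)$, and let $H_l$ be the complete symmetric polynomial of degree $l$ in $1,x_1,\dots,x_n$.

\begin{lemma}\label{lem:interp}
We have $\Psi[x^k]=1$ for $0\le k<n$, and $\Psi[x^{n+l}]=1-ZH_l$ for $l\ge0$. If $X=\T$, then also $\Psi[x^{-1-l}]=1-\overline{ZH_l}$ for $l\ge0$.
\end{lemma}

\begin{proof}
The first statement is clear. By Newton's formula, $f(1)-\Psi[f]$ is $Z$ times the divided difference of $f$ at $1,x_1,\dots,x_n$. For $f=x^{n+l}$ this divided difference is $H_l$.

On $\T$ put $f^*(x)=x^{n-1}\overline{f(x)}$. This operation preserves $V_n$, so it commutes with interpolation, and $\Psi[f^*]=\overline{\Psi[f]}$. Finally $(x^{n+l})^*=x^{-1-l}$.
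\end{proof}

For a polynomial $f$, or a Laurent polynomial on $\T$, these formulas extend $\Psi[f]$ to all of $X^n$. They show that $\Psi[f]=f(1)$ whenever some $x_j=1$.

\begin{lemma}\label{lem:norm}
Suppose that $f$ is orthogonal to every $q\in V_n$ with $q(1)=0$. Then $\E_\omega|\Psi[f]|^2=c_n\|f\|^2$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_{n-1}$ be an orthonormal basis of $\{q\in V_n:q(1)=0\}$, and put $f_0=\kappa_n/c_n$. Then $f_0(1)=1$, $\|f_0\|^2=1/c_n$, and $f_0$ is orthogonal to the other $f_k$. The value at $1$ of an element of $V_n$ is its coefficient of $f_0$. So by Cramer's rule
\[
 \Psi[f]=\frac{\det\bigl(f(x_j),f_1(x_j),\dots,f_{n-1}(x_j)\bigr)_j}{\det\bigl(f_0(x_j),f_1(x_j),\dots,f_{n-1}(x_j)\bigr)_j}.
\]
The denominator is a nonzero constant times $\Delta$. By~\eqref{eq:andreief}, $\E_\omega|\Psi[f]|^2$ is the quotient of the two Gram determinants, which is $\|f\|^2/\|f_0\|^2$.
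\end{proof}

\subsection{The extremal ensemble}
The next lemma is the Szeg\H o rule on the circle and the Gauss--Radau rule on the interval.

\begin{lemma}\label{lem:quad}
There is a positive measure $\nu$ on $X$, supported on $1$ and the zeros of $\kappa_d$, such that $\int f\bar g\,d\nu=\int f\bar g\,d\omega$ for all $f,g\in V_d$.
\end{lemma}

\begin{proof}
Let $X=\T$. On trigonometric polynomials of degree less than $d$ put $\mathcal L(h)=\int h\,d\omega-h(1)/c_d$. By Cauchy--Schwarz, $|q(1)|^2\le c_d\|q\|^2$ for $q\in V_d$. So $\mathcal L$ is given by a positive measure $\nu'$. Since $\mathcal L(|\kappa_d|^2)=0$, this measure is supported on the zeros of $\kappa_d$. Take $\nu=\nu'+\delta_1/c_d$.

Let $X=[-1,1]$; the case $d=1$ is trivial. The polynomial $\kappa_d$ is orthogonal to $V_{d-1}$ for the measure $(1-x)\omega$. So its zeros are the $d-1$ Gauss nodes of that measure. They lie in $(-1,1)$, and the Gauss rule has positive weights and is exact in degree $2d-3$. For $\deg h\le2d-2$, apply this rule to $(h(x)-h(1))/(1-x)$. This gives a rule for $\int h\,d\omega$ with the required nodes, and with positive weights away from $1$. Taking $h=\kappa_d^2$ shows that the weight at $1$ is $1/c_d$.
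\end{proof}

\begin{theorem}\label{thm:general}
Let $E\subset X^n$ be the event that some $x_j=1$, and put $\Psi=\Psi[\kappa_d/c_d]$. Then $|\Psi|^2\in\cT_K$, $|\Psi|^2\ge\1_E$, and $\E_\omega|\Psi|^2=c_n/c_d$. Moreover there is a probability measure $\PP^*$ on $X^n$, supported on points with distinct coordinates, which agrees with $\E_\omega$ on $\cT_K$ and has $\PP^*(E)=c_n/c_d$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:interp}, $\Psi=1-ZM$, where $M$ is a linear combination of $H_0,\dots,H_{K-1}$. This gives the first two assertions. The function $\kappa_d/c_d$ satisfies the hypothesis of Lemma~\ref{lem:norm}, and its squared norm is $1/c_d$. This gives the third.

Let $C=\int|\Delta|^2d\omega^{\otimes n}$, and put $\PP^*=C^{-1}|\Delta|^2\nu^{\otimes n}$. If $G\in\cT_K$, then in each variable $G|\Delta|^2$ is a linear combination of products $f\bar g$ with $f,g\in V_d$. By Lemma~\ref{lem:quad} we may replace $\nu$ by $\omega$ one variable at a time. So $\int G\,d\PP^*=\E_\omega G$, and in particular $\PP^*$ has mass $1$.

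Let $x$ be a point of the support of $\PP^*$ outside $E$. Its coordinates are distinct zeros of $\kappa_d$, so the interpolant of $\kappa_d$ is zero and $\Psi(x)=0$. Therefore $|\Psi|^2=\1_E$ on the support, and $\PP^*(E)=\E_\omega|\Psi|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Take $\omega=|1-w|^2dm$ and $n=N-1$. By Lemma~\ref{lem:kernel}, $c_n/c_d=p(N,K)$. Theorem~\ref{thm:general} gives (b). For every local test $G\in\cT_K$ it follows that
\[
 \E_1G=\int G\,d\PP^*\ge\PP^*(E)=p(N,K).
\]

For (a), put $f=w^{-a}\kappa_d/c_d$, so that $f(1)=1$ and $\|f\|^2=1/c_d$. If $q\in V_n$ and $q(1)=0$, then $w^aq\in V_d$, and $\langle q,f\rangle=\langle w^aq,\kappa_d\rangle/c_d=0$. So $\E_1|\Psi[f]|^2=p(N,K)$ by Lemma~\ref{lem:norm}.

The exponents of $f$ run from $-a$ to $n+b-1$. By Lemma~\ref{lem:kernel}, the coefficients of $w^{n+l}$ for $0\le l<b$, and of $w^{-1-l}$ for $0\le l<a$, are respectively
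\[
 \frac{(N+a+l)(b-l)}{2c_d}\qquad\text{and}\qquad\frac{(N+b+l)(a-l)}{2c_d}.
\]
So Lemma~\ref{lem:interp} gives $\Psi[f]=1-ZM_{a,b}-\overline{ZM_{b,a}}$. This equals $1$ when some $w_j=1$, and it has exponents in $[-a,b]$ in each variable. Hence $|\Psi[f]|^2$ is a local test in $\cT_K$.\qed

\subsection{Proof of Theorem~\ref{thm:central}}
By Weyl's integration formula, the $x_j$ form the $n$-point ensemble of a measure $\omega$. For $U(n)$ it is $m$, and $\varphi_k(1)=1$. For $SO(2n)$, $USp(2n)$ and $SO(2n+1)$ it is, respectively,
\[
 \frac{d\phi}\pi,\qquad \frac2\pi\sin^2\phi\,d\phi,\qquad\frac2\pi\sin^2\frac\phi2\,d\phi\qquad(0\le\phi\le\pi).
\]
The orthonormal polynomials are $\varphi_0=1$ and, for $k\ge1$,
\[
 \sqrt2\cos k\phi,\qquad\frac{\sin(k+1)\phi}{\sin\phi},\qquad\frac{\sin(k+\frac12)\phi}{\sin\frac12\phi}.
\]
Their values at $\phi=0$ are $\sqrt2$, $k+1$ and $2k+1$, which gives the stated $c_d$.

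By Theorem~\ref{thm:general}, any measure with the given moments has $\PP(E)\le\E_\omega|1-ZM|^2=c_n/c_d$, and $\PP^*$ attains this. Here $Z$ is a constant multiple of the characteristic polynomial at $1$, or of its derivative for $SO(2n+1)$.\qed

\section{Mimics with many double points}\label{sec:global}

In this section $c_d=d(d+1)(d+2)/12$, and $\kappa_d$ is the kernel of Lemma~\ref{lem:kernel}.

\subsection{The upper bound}
Put $k=|\kappa_{K+1}|^2/c_{K+1}^2$. It is nonnegative, has degree $K$, and $k(1)=1$. So the number of points that are not simple is at most $\sum_{i\ne j}k(z_i/z_j)$, which lies in $\cT_K$. By~\eqref{eq:rho2} its mean is
\[
 \int k(y)\rho_2(1,y)\,dm\le Nc_{N-1}\int k(y)|1-y|^2dm=\frac{Nc_{N-1}}{c_{K+1}}.
\]
Thus $\beta(N,K)\le c_{N-1}/c_{K+1}$, which tends to $B^{-3}$ when $K=\lfloor BN\rfloor$.

\subsection{A large sieve at the zeros}
At one zero $z\in\T$ of a polynomial $g$ of degree at most $d$, the sharp bound is $|g'(z)|^2\le c_d\int|g|^2dm$. Almost the same constant serves for many zeros at once.

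\begin{lemma}\label{lem:sieve}
Let $g$ be a polynomial of degree at most $d$, and let $z_1,\dots,z_r\in\T$ be zeros of $g$ at distance at least $\delta$ from each other. Then
\[
 \sum_i|g'(z_i)|^2\le\Bigl(c_d+\frac{d^2}{2\delta}\Bigr)\int|g|^2dm .
\]
\end{lemma}

\begin{proof}
Write $g=\sum_{k=0}^d g_kz^k$. Since $g(z_i)=0$, we have $z_ig'(z_i)=\sum_k(k-\frac d2)g_kz_i^k$. By duality it suffices to prove, with $S(k)=\sum_ib_iz_i^k$, that
\[
 \sum_{k=0}^d\Bigl(k-\frac d2\Bigr)^2|S(k)|^2\le\Bigl(c_d+\frac{d^2}{2\delta}\Bigr)\sum_i|b_i|^2 .
\]
Let $J=\{0,\dots,d\}$ and $J_t=\{k\in J:(k-\frac d2)^2\le t\}$. For $k\in J$,
\[
 \Bigl(k-\frac d2\Bigr)^2=\int_0^{d^2/4}\bigl(\1_J(k)-\1_{J_t}(k)\bigr)\,dt .
\]
Apply~\eqref{eq:MV} to $J$ and to $J_t$. The main terms give $c_d\sum|b_i|^2$, and the errors total at most $\frac{d^2}4\cdot2\delta^{-1}\sum|b_i|^2$.
\end{proof}

\subsection{The construction}
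Let $N\ge3$ and $0<\delta<\frac12$, and put
\[
 d=2N+K,\qquad\lambda=c_d+d^2/\delta .
\]
Let $1\le j\le N$ and $z=(z_1,\dots,z_{j-1})\in\T^{j-1}$. Put $p_z(y)=\prod_{i<j}(y-z_i)$. Let $I(z)$ be the set of $i<j$ such that $z_i$ is at distance at least $\delta$ from all the other coordinates of $z$.

\begin{lemma}\label{lem:step}
There is a positive continuous function $b_z$ on $\T$, depending measurably on $z$, such that the measure
\[
 \nu_z=b_z\,dm+\frac1\lambda\sum_{i\in I(z)}|p_z'(z_i)|^2\,\delta_{z_i}
\]
agrees with $|p_z|^2dm$ on trigonometric polynomials of degree at most $d-j+1$.
\end{lemma}

\begin{proof}
On these trigonometric polynomials put
\[
 \mathcal L_z(h)=\int h|p_z|^2dm-\frac1\lambda\sum_{i\in I(z)}|p_z'(z_i)|^2h(z_i).
\]
Let $q\ne0$ have degree at most $d-j+1$. Then $g=p_zq$ has degree at most $d$, it vanishes at each $z_i$, and $g'(z_i)=p_z'(z_i)q(z_i)$. By Lemma~\ref{lem:sieve}, $\mathcal L_z(|q|^2)>0$. Let $b_z\,dm$ be the Bernstein--Szeg\H o measure of $\mathcal L_z$. It is continuous in $\mathcal L_z$, and $\mathcal L_z$ is a Borel function of $z$.
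\end{proof}

For a bounded Borel function $h$ on $\T^j$ define two functions on $\T^{j-1}$:
\[
 (\mathcal A_jh)(z)=\int h(z,y)\,d\nu_z(y),\qquad(\mathcal B_jh)(z)=\int h(z,y)|p_z(y)|^2dm(y).
\]
By Lemma~\ref{lem:step}, $\mathcal A_j=\mathcal B_j$ on $\cT_{d-j+1}$. Since $|p_z(y)|^2$ has exponents in $[-1,1]$ in each $z_i$, the operator $\mathcal B_j$ maps $\cT_r$ to $\cT_{r+1}$.

Define a positive measure $Q_j$ on $\T^j$ by $\int h\,dQ_j=\mathcal A_1\cdots\mathcal A_jh$. Induction on $j$ gives
\begin{equation}\label{eq:exact}
 \int h\,dQ_j=\mathcal B_1\cdots\mathcal B_jh=\int h\,|\Delta|^2dm^{\otimes j}\qquad(h\in\cT_{d-j+1}).
\end{equation}
As $d-N+1\ge K$, the measure $\PP=Q_N/N!$ is a $K$-mimic.

\subsection{Counting the double points}
For $i<j$ let $E_{ij}$ be the event that $z_j=z_i$ and $i\in I(z_1,\dots,z_{j-1})$.

\begin{lemma}\label{lem:count}
For all $1\le i<j\le N$,
\[
 \PP(E_{ij})\ge\frac{c_{N-1}}{(N-1)\lambda}\Bigl(1-2N\delta-\frac N{K+1}\Bigr).
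\]
\end{lemma}

\begin{proof}
Put $R=\mathcal A_{j+1}\cdots\mathcal A_N1$, a nonnegative function on $\T^j$. The induction that gave~\eqref{eq:exact} shows that $R=\mathcal B_{j+1}\cdots\mathcal B_N1\in\cT_{N-j}$. By the definition of $\nu_z$,
\[
 \PP(E_{ij})=\frac1{\lambda N!}\int\1_{i\in I(z)}\,|p_z'(z_i)|^2R(z,z_i)\,dQ_{j-1}(z).
\]
With $\Phi$ as in~\eqref{eq:selberg},
\[
 \1_{i\in I(z)}\ \ge\ U(z):=1-\sum_{k<j,\ k\ne i}\Phi(z_k/z_i).
\]
The function $U(z)|p_z'(z_i)|^2R(z,z_i)$ is a Laurent polynomial. Its degree in $z_i$ is at most $K+(j-2)+2(N-j)$, and its degree in any other variable is at most $K+1+(N-j)$. Both are at most $d-j+2$. So~\eqref{eq:exact} applies to $Q_{j-1}$, and
\[
 \PP(E_{ij})\ge\frac1\lambda\int U(z)D(z)\,dm^{\otimes(j-1)},\qquad D(z)=\frac{|\Delta(z)|^2|p_z'(z_i)|^2R(z,z_i)}{N!}.
\]

Now $|\Delta(z)|^2|p_z(y)|^2R(z,y)/N!$ is the joint density of $j$ eigenvalues of $U(N)$. Its quotient by $|y-z_i|^2$ is a Laurent polynomial, whose value at $y=z_i$ is $D(z)$. So by~\eqref{eq:rho2},
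\[
 \int D=\frac1{N(N-1)}\lim_{y\to1}\frac{\rho_2(1,y)}{|1-y|^2}=\frac{c_{N-1}}{N-1}.
\]
In the same way~\eqref{eq:rho3} gives, for each $k<j$ with $k\ne i$,
\[
 \int\Phi(z_k/z_i)D\le\frac N{N-2}\cdot\frac{c_{N-1}}{N-1}\int\Phi\,dm .
\]
There are $j-2\le N-2$ such $k$, and the lemma follows from~\eqref{eq:selberg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
If $E_{ij}$ occurs, then $i$ and $j$ are the two smallest indices of points at that position. So the pairs $\{i,j\}$ for which $E_{ij}$ occurs are disjoint, and each contributes two points that are not simple. Summing Lemma~\ref{lem:count} over the $N(N-1)/2$ pairs,
\[
 \beta(N,K)\ge\frac{c_{N-1}}\lambda\Bigl(1-2N\delta-\frac N{K+1}\Bigr).
\]
Take $K=\lfloor BN\rfloor$ and $\delta=1/(N\sqrt B)$, with $B\ge9$. Then
\[
 \lambda/c_{N-1}\to(B+2)^3+12(B+2)^2\sqrt B,
\]
which gives the stated lower bound. It is positive for $B\ge9$. Since $\beta(N,K)$ is non-increasing in $K$, positivity follows for every $B>0$.\qed

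\section{One further moment for $\zeta(s)$}\label{sec:zeta}

Let $0<\theta<\frac12$, and let $f$ be a real polynomial with $f(\theta)=0$ and $f(0)\ne0$. Define $F(\rho)$ as $F_\theta(\rho)$ was defined, with $f$ in place of $f_\theta$. On RH, the theorem of~\cite{CGG98,BHB13} states that the means of $F$ and $|F|^2$ over $0<\gamma\le T$ tend to
\[
 A=\frac{f(0)}2+\int_0^\theta f\qquad\text{and}\qquad S=A^2+\frac1{12}\Bigl(f(0)^2+\int_0^\theta f'^2\Bigr).
\]
This normalisation is the one in~\cite[Section 2]{Xu26}.

\begin{proof}[Proof of Proposition~\ref{prop:zeta}]
Since $F_\theta$ vanishes at multiple zeros, Cauchy--Schwarz gives
\[
 \Bigl(\sum_{0<\gamma\le T}\re F_\theta(\rho)\Bigr)^2\le\frac{N_s(T)}2\sum_{0<\gamma\le T}\bigl(|F_\theta(\rho)|^2+\re F_\theta(\rho)^2\bigr).
\]
As $\theta\to\frac12$, the taper tends to $f(u)=\frac34(\frac32+u)(\frac12-u)$. For this taper
\[
 f(0)=\tfrac9{16},\qquad\int_0^{1/2}f=\tfrac5{32},\qquad\int_0^{1/2}f'^2=\tfrac{21}{32}.
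\]
So $A\to\frac7{16}$ and $S\to\frac{279}{1024}$. Let $T\to\infty$ at fixed $\theta$, and then let $\theta\uparrow\frac12$ along a sequence realising $\sigma$. The resulting lower bound is $2A^2/(S+\sigma)=392/(279+1024\sigma)$.
\end{proof}

If the mean of $\re F_\theta^2$ has the limit $\sigma$, then the mean of $(1-2\re F_\theta)^2$ has the limit $1-4A+2S+2\sigma$. This equals the value $\frac18$ of Theorem~\ref{thm:local}(a) exactly when $\sigma=169/1024$.

\section{Remarks and open problems}\label{sec:remarks}

\subsection{$L$-functions of higher degree}
For an $L$-function of degree $D$, the correlations computed by Rudnick and Sarnak~\cite{RS96} correspond to the following moments, with $N=Dn$. Put $s_k=\sum_jz_j^k$, the sum being over all $N$ points. Let $\cR_n$ be the span of the products
\[
 s_{a_1}\cdots s_{a_r}\,\overline{s_{b_1}\cdots s_{b_t}},\qquad a_i,b_i\ge1,\quad\sum a_i<n,\quad\sum b_i<n .
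\]
This space is much smaller than $\cT_n$, and in higher degree it detects no simple zeros at all.

\begin{theorem}\label{thm:degree}
Let $N=Dn$. If $D\ge3$, every local test $G\in\cR_n$ has $\E_1G\ge1$. If $D\ge5$, there is a probability measure on $\T^N$ that agrees with $\E$ on $\cR_n$ and under which no point is simple.
\end{theorem}

\begin{proof}
Write $\E^{(M)}$ and $\E_1^{(M)}$ for the expectations attached to $U(M)$. On $\cR_n$, the expectation $\E^{(M)}$ is the same for all $M\ge n$~\cite[Theorem~2.1]{DE01}. Adjoining all the $n$-th or all the $2n$-th roots of unity to a configuration does not change $s_k$ for $0<k<n$.

Let $G$ be one of the products above, and put $e=\sum a_i-\sum b_i$. Averaging over the choice of marked point gives $\E_1^{(M)}G=M^{-1}\E^{(M)}[Gs_{-e}]$. If $e=0$, this is $\E^{(M)}G$. If $e\ne0$, then $Gs_{-e}\in\cR_n$ and $\E^{(M)}G=0$. So for all $G\in\cR_n$,
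\[
 \E_1^{(N)}G=\Bigl(1-\frac1D\Bigr)\E^{(n)}G+\frac1D\,\E_1^{(n)}G .
\]
Suppose that $D\ge3$ and that $G$ is a local test. To any configuration of $n$ points adjoin $D-1$ copies of the $n$-th roots of unity. The result has $N$ points and a multiple point at $1$. So $G\ge1$ on every configuration of $n$ points, and $\E_1^{(N)}G\ge1$.

Suppose that $D\ge5$. Following~\cite{Tao19}, take $n$ points with density $|\Delta|^2/n!$ with respect to the uniform measure on the $2n$-th roots of unity. That measure agrees with $m$ in degrees below $2n$, so these points have the moments of $U(n)$ on $\cR_n$. Adjoin two copies of the $2n$-th roots of unity and $D-5$ copies of the $n$-th roots. This gives $N$ points, none of them simple.
\end{proof}

\subsection{Open problems}
The moments now known for $\zeta(s)$ form only a small part of those of bandwidth $1$. So the ceiling for local tests that use only known moments may be well below $7/8$. We do not know its value, nor the limit of $\beta(N,\lfloor BN\rfloor)$ for any fixed $B$. We also do not know whether the second part of Theorem~\ref{thm:degree} holds for $D=3$ and $D=4$.

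On the arithmetic side, Theorem~\ref{thm:local} shows that either of two inputs would reach the ceiling at bandwidth $1$. One is the mollified second moment for all $\theta<1$. The other is the mean of $(\zeta'(\rho)M(\rho))^2$, without absolute values, for $\theta<\frac12$. In the model, Theorem~\ref{thm:global} shows that no fixed bandwidth suffices to prove that almost all zeros are simple.

\end{document}
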